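# Pressure gradients in two dimensional turbulence: the exact Gaussian closure and the limits of second order models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conditional average of the pressure gradient increment is the only unclosed term in the equation for the velocity increment distribution in the inverse energy cascade. It is computed here in closed form from the Poisson equation, for incompressible Gaussian fields with any scaling exponent between 0 and 1, in any dimension. For two dimensional Kolmogorov scaling the longitudinal coefficient is $E=-0.359$, compared with the published fit $-0.39$. The transverse coefficient is $h=0.227$, about one sixth of the value in the self-consistent Gaussian model. It is also proved that no second order closure can be exact in the observed cascade: with Gaussian transverse statistics and finite moments, any such closure forces a Kolmogorov constant $A_{2,0}\le 15^{-1/3}$, against a measured value of 11 or more.

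PACS number(s): 47.27.-i, 47.27.Ak, 05.40.-a

---

In two dimensions, energy supplied to a fluid at a scale $\ell_f$ is carried to larger and larger scales [1]. The incompressible velocity obeys the Navier-Stokes equations

$$\partial_t u_i+u_j\partial_j u_i=-\partial_i p+\nu\partial^2u_i+f_i, \tag{1}$$

and viscosity is negligible at separations $r$ between $\ell_f$ and the integral scale. Let $U$ and $V$ be the longitudinal and transverse components of $\Delta\mathbf u=\mathbf u(\mathbf x+\mathbf r)-\mathbf u(\mathbf x)$, and let $\varepsilon$ be the energy input. Experiments [2] and simulations [3] find a nearly Gaussian probability density function (PDF) and the scaling $S_{n,m}=\langle U^nV^m\rangle=A_{n,m}(\varepsilon r)^{(n+m)/3}$, although departures have been reported for $V$ [4].

A theory of this PDF requires the average of $\Delta\nabla p$ at given $U$ and $V$. Yakhot [5] modeled its transverse part by a second order polynomial whose $UV$ coefficient is set by a constant $h=4/3$. Boffetta, Cencini and Davoudi [6] found this model compatible with simulations. They added a longitudinal model with a fitted constant $E$, and inferred from its hyper-skewness that higher order terms are needed. Gotoh and Nakano [7] observed a quadratic law in three dimensions, and remarked that they knew of no theory for its coefficient. Recent closures [8] fix their constants by matching conditions and eddy viscosity arguments.

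It is known that a Gaussian field gives a quadratic conditional average (see [6], following Gotoh). Gaussian conditional averages have been worked out for the pressure Hessian at one point by Wilczek and Meneveau [9], and for two-point vorticity statistics by Friedrich *et al.* [10]. To our knowledge, the coefficients for velocity increments in the inertial range have not been computed.

This work has two aims. The first is to obtain these coefficients from the Poisson equation, with no adjustable parameter, by carrying the conditioning method of [9,10] to finite separation. The second is to decide whether any second order closure can be exact. We prove that, under the assumptions of [5,6], none can. This turns the numerical indication obtained in [6] for one model into a theorem for the whole class.

The stationary joint PDF satisfies [5,6]

$$\Big[\partial_rU+\frac Ur-\frac1r\partial_VUV+\frac1r\partial_UV^2\Big]P=\Big[\varepsilon(\partial_U^2+\partial_V^2)+\partial_U\mathcal P_{x,u}+\partial_V\mathcal P_{y,v}\Big]P, \tag{2}$$

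where $\mathcal P_{x,u}=\langle\Delta\partial_xp|U,V,r\rangle$ and $\mathcal P_{y,v}=\langle\Delta\partial_yp|U,V,r\rangle$. For a scale invariant solution put $(U,V)=(\varepsilon r)^{1/3}(Y,X)$ and $(\mathcal P_{x,u},\mathcal P_{y,v})=(\varepsilon r)^{2/3}(H,G)/r$. Then (2) says that $\langle\mathcal L\varphi\rangle=0$ for test functions $\varphi(Y,X)$, with

$$\mathcal L=\partial_Y^2+\partial_X^2+\Big(X^2-\frac{Y^2}{3}-H\Big)\partial_Y-\Big(\frac43XY+G\Big)\partial_X-\frac43Y. \tag{3}$$

Homogeneity, isotropy and incompressibility impose [5,6,11]

$$\langle H\rangle=\langle YH\rangle=\langle XG\rangle=0. \tag{4}$$

The choices $\varphi=1,Y,X^2,Y^2$ then give $A_{1,0}=0$, $A_{2,0}=\frac35A_{0,2}$, $A_{1,2}=\frac12$ and $A_{3,0}=\frac32$. The general second order closure that respects the symmetry $X\to-X$ is

$$G=-hXY-bX,\qquad H=EY^2+cX^2+aY+\kappa. \tag{5}$$

Equation (2) leaves part of the pressure undetermined, even when $P$ is known. As in Lagrangian stochastic models [12], one may add a divergence-free current. For smooth, positive and rapidly decaying $P$, and any $\theta$, the replacement

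$$G\to G+\theta\,\partial_Y(XP)/P,\qquad H\to H-\theta\,\partial_X(XP)/P \tag{6}$$

preserves (2) and (4). It also preserves $\langle G|X\rangle$ and $\langle H|Y\rangle$, the pressure averages measured in [6]. Yet it shifts $\langle XYG\rangle$ by $-\theta A_{0,2}$. Those measurements therefore do not determine the $UV$ term unless (5) is assumed to be exact. The missing information lies in the Poisson equation,

$$-\partial^2p=Q[\mathbf u]\equiv\partial_iu_j\,\partial_ju_i .$$

Consider a centered incompressible Gaussian field in dimension $d\ge2$, with homogeneous, isotropic and mirror symmetric increments:

$$\langle\Delta u_i\Delta u_j\rangle=D_{ij}(\mathbf r)=S_{2,0}(r)\Big[(1+s)\delta_{ij}-s\frac{r_ir_j}{r^2}\Big],\qquad s=\frac{2\alpha}{d-1}, \tag{7}$$

where $S_{2,0}\propto r^{2\alpha}$ and $0<\alpha<1$. To define its pressure, we smooth the field at a scale $\ell$ with a radial kernel of compact support. Our first result is the following.

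*In the limit $\ell/r\to0$,*

$$\langle\Delta\nabla_{\!\perp}p|U,\mathbf V\rangle=-h\,\frac{U\mathbf V}{r},\qquad
\langle\Delta\partial_xp|U,\mathbf V\rangle=E\,\frac{U^2-\langle U^2\rangle}{r}+c\,\frac{V^2-\langle V^2\rangle}{r}, \tag{8}$$

*with*

$$\begin{aligned}
h&=\frac{N}{1+s}\big[d(1+2s)R-2\alpha(d+2+2s)\big],\\
E&=N\big[2\alpha(1+2\alpha d)-(d+2\alpha)R\big],\\
c&=\frac{2N}{(1+s)^2}\Big[\alpha-4\alpha^2(1+s)+\frac{(1-\alpha)d+\alpha(3-4\alpha)}{d-1}\,R\Big],
\end{aligned} \tag{9}$$

*where*

$$N=\frac{\alpha}{(d-1)(1-2\alpha)(d+4\alpha)},\qquad
R=\frac{2\,\Gamma(1+\alpha)\,\Gamma(2-2\alpha)\,\Gamma(1+\frac d2)\,\Gamma(1+\frac d2+\alpha)}{\Gamma(1-\alpha)\,\Gamma(2+\frac d2-\alpha)\,\Gamma(\frac d2+2\alpha)}. \tag{10}$$

*The singularity at $\alpha=1/2$ is removable.*

To derive this, place the two points at $0$ and at a unit vector $\mathbf e$, and set $S_{2,0}(1)=1$. Define $\boldsymbol\xi=D(\mathbf e)^{-1}\Delta\mathbf u$ and the even, solenoidal field $\mathbf v(\mathbf x)=D(\mathbf x)\boldsymbol\xi$. We have

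$$\langle\partial_iu_j(\mathbf x)\,\Delta u_k\rangle=\tfrac12\partial_i\big[D_{jk}(\mathbf x)-D_{jk}(\mathbf x-\mathbf e)\big].$$

By Gaussian regression, $\nabla\mathbf u$ is therefore the gradient of $\bar{\mathbf u}=\frac12[\mathbf v(\mathbf x)-\mathbf v(\mathbf x-\mathbf e)]$ plus a centered remainder independent of $\Delta\mathbf u$. Since $\langle Q[\mathbf u]\rangle=0$, the conditional mean of $Q[\mathbf u]$ is $Q[\bar{\mathbf u}]-\langle Q[\bar{\mathbf u}]\rangle$. Hence

$$\langle\Delta\nabla p|\Delta\mathbf u\rangle=\boldsymbol\Pi(\boldsymbol\xi)-\langle\boldsymbol\Pi\rangle,\qquad
\boldsymbol\Pi=\int[\mathbf g(\mathbf x-\mathbf e)-\mathbf g(\mathbf x)]\,Q[\bar{\mathbf u}]\,d\mathbf x. \tag{11}$$

Here $\mathbf g=\mathbf x/(\Omega\rho^d)$, $\rho=|\mathbf x|$, and $\Omega$ is the area of the unit sphere. The limit $\ell\to0$ of $\boldsymbol\Pi$ exists and is analytic in $\alpha$ [13]. It is thus enough to take $0<\alpha<1/4$, where each integral below converges at infinity.

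The source $Q[\bar{\mathbf u}]$ is invariant under $\mathbf x\to\mathbf e-\mathbf x$, so $\boldsymbol\Pi=-2\int\mathbf g\,Q[\bar{\mathbf u}]\,d\mathbf x$. On expanding $Q[\bar{\mathbf u}]$, the term $\mathbf g\,Q[\mathbf v]$ is odd and drops out at every $\ell$. There remains

$$\boldsymbol\Pi=\tfrac12\nabla p_v(\mathbf e)+\mathbf K,\qquad
\mathbf K=\int\mathbf g(\mathbf x)\,\partial_iv_j(\mathbf x)\,\partial_jv_i(\mathbf x-\mathbf e)\,d\mathbf x, \tag{12}$$

where $p_v$ is the pressure of the field $\mathbf v$.

Write $\mathbf n=\mathbf x/\rho$, $\xi_\parallel=\boldsymbol\xi\cdot\mathbf n$ and $\boldsymbol\xi_\perp=\boldsymbol\xi-\xi_\parallel\mathbf n$. Differentiating (7) gives

$$Q[\mathbf v]=2\alpha s\,\rho^{4\alpha-2}\big[d\,\xi_\parallel^2-2(1+s)\xi_\perp^2\big].$$

By isotropy and scaling, $p_v=\rho^{4\alpha}(p_1\xi_\parallel^2+p_2\xi_\perp^2)$. Its Laplacian is

$$4\alpha(4\alpha+d-2)\,p_v/\rho^2+2(p_1-p_2)\rho^{4\alpha-2}\big[\xi_\perp^2-(d-1)\xi_\parallel^2\big].$$

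Equating this to $-Q[\mathbf v]$ fixes both coefficients, and we obtain

$$\begin{gathered}
p_1=N(1+2\alpha d),\qquad p_2=N[1-4\alpha(1+s)],\\
\tfrac12\nabla p_v(\mathbf e)=2\alpha(p_1\xi_\parallel^2+p_2\xi_\perp^2)\,\mathbf e+(p_1-p_2)\,\xi_\parallel\boldsymbol\xi_\perp .
\end{gathered} \tag{13}$$

The nonlocal term $\mathbf K$ can be reduced to one scalar integral. Let $\mathbf w=\mathbf v(\mathbf x-\mathbf e)-\mathbf v(\mathbf e)$, which is solenoidal and vanishes at the origin. In the integrations by parts that follow, the boundary terms are $O(\rho^{2\alpha})$ at the origin and $O(\rho^{4\alpha-1})$ at infinity, so they vanish. Two such integrations give $K_m=\int(\partial_i\partial_jg_m)\,v_jw_i\,d\mathbf x$, that is,

$$K_m=\frac d\Omega\int\rho^{2\alpha-d-1}\big[(d+2+2s)n_in_m\xi_\parallel-(1+s)(\xi_in_m+\xi_mn_i)-\delta_{im}\xi_\parallel\big]w_i\,d\mathbf x .$$

Gradients integrate to zero against $\mathbf w$. This removes the term $\xi_mn_i$. The first term is eliminated in the same way, using

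$$\partial_i(\rho^{2\alpha-d}n_m\xi_\parallel)=\rho^{2\alpha-d-1}\big[(2\alpha-d-2)n_in_m\xi_\parallel+\xi_in_m+\delta_{im}\xi_\parallel\big].$$

We are left with

$$\mathbf K=\frac{ds}{(d+2-2\alpha)\,\Omega}\int\rho^{2\alpha-d-1}\big[(2\alpha-1)(\boldsymbol\xi\cdot\mathbf w)\,\mathbf n+(d+1)\,\xi_\parallel\mathbf w\big]d\mathbf x. \tag{14}$$

Both terms are derivatives of the tensor

$$\Phi(\mathbf y)=\frac1\Omega\int\rho^{2\alpha-d}\,[D(\mathbf y-\mathbf x)-D(\mathbf x)]\,d\mathbf x,$$

because $\partial_m\Phi(\mathbf e)\boldsymbol\xi=(2\alpha-d)\,\Omega^{-1}\int\rho^{2\alpha-d-1}n_m\mathbf w\,d\mathbf x$. Now $\Phi$ is symmetric, isotropic, solenoidal and homogeneous of degree $4\alpha$. Therefore $\Phi=C\tilde D$, where $\tilde D$ is (7) with $(\alpha,s)$ replaced by $(2\alpha,2s)$.

To find $C$ we take the Laplacian of the trace, using $\operatorname{tr}D=(d+2\alpha)\rho^{2\alpha}$. The resulting integral is given by the Riesz formula [14],

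$$\frac1\Omega\int\rho^{t-d}|\mathbf e-\mathbf x|^{t'-d}d\mathbf x=\frac{\Gamma(\frac d2)\,\Gamma(\frac t2)\,\Gamma(\frac{t'}2)\,\Gamma(\frac{d-t-t'}2)}{2\,\Gamma(\frac{d-t}2)\,\Gamma(\frac{d-t'}2)\,\Gamma(\frac{t+t'}2)},\qquad t,t'>0,\quad t+t'<d,$$

with $t=2\alpha$ and $t'=d-2+2\alpha$. This yields

$$C=\frac{d+2\alpha}{4(d+4\alpha)}\;\frac{\Gamma(\frac d2)\,\Gamma(\alpha)\,\Gamma(\frac d2+\alpha)\,\Gamma(1-2\alpha)}{\Gamma(\frac d2-\alpha)\,\Gamma(1-\alpha)\,\Gamma(\frac d2+2\alpha)} .$$

By (10), $dsC/[(d+2-2\alpha)(d-2\alpha)]=NR/(4\alpha)$. So (14) becomes

$$\mathbf K=-\frac{NR}{4\alpha}\Big[(2\alpha-1)\nabla(\boldsymbol\xi\cdot\tilde D\boldsymbol\xi)+(d+1)(\boldsymbol\xi\cdot\nabla)\tilde D\boldsymbol\xi\Big]_{\mathbf e}.$$

At $\mathbf e$ the two derivatives are

$$\begin{aligned}
\nabla(\boldsymbol\xi\cdot\tilde D\boldsymbol\xi)&=4\alpha\big[\xi_\parallel^2+(1+2s)\xi_\perp^2\big]\mathbf e-4s\,\xi_\parallel\boldsymbol\xi_\perp,\\
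(\boldsymbol\xi\cdot\nabla)\tilde D\boldsymbol\xi&=\big[4\alpha\xi_\parallel^2-2s\xi_\perp^2\big]\mathbf e+\big[4\alpha(1+2s)-2s\big]\xi_\parallel\boldsymbol\xi_\perp,
\end{aligned}$$

and therefore

$$\mathbf K=-NR\Big\{\Big[(d+2\alpha)\xi_\parallel^2-2\,\frac{(1-\alpha)d+\alpha(3-4\alpha)}{d-1}\,\xi_\perp^2\Big]\mathbf e+d(1+2s)\,\xi_\parallel\boldsymbol\xi_\perp\Big\}. \tag{15}$$

Adding (13) and (15), with $\xi_\parallel=U$ and $\boldsymbol\xi_\perp=\mathbf V/(1+s)$, proves (8)–(10).

The smooth limit provides a check. For $d=3$ and $\alpha\to1$, Eq. (9) gives $E=-9/14$. The Hessian closure of [9] has strain coefficient $-2/7$. Applied to the conditional strain $\operatorname{diag}(1,-\frac12,-\frac12)$, it gives $-\frac12-\frac17$, the same number.

We now specialize to the inverse cascade, $d=2$ and $\alpha=1/3$. Then $R=\frac2{15}[\Gamma(\frac13)/\Gamma(\frac23)]^3\simeq1.03242$, and

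$$\boxed{\;h=\frac{21R-16}{25}\simeq0.227,\qquad E=\frac{7-12R}{15}\simeq-0.359,\qquad c=\frac{51R-11}{125}\simeq0.333\;} \tag{16}$$

The transverse coefficient is far from $4/3$. By (6), this does not conflict with the data of [6]. The two values can be told apart by measuring

$$-\,r\,\langle UV\,\Delta\partial_yp\rangle/(S_{2,0}S_{0,2}).$$

The numerator is a fourth order velocity moment. For any field with covariance (7), Gaussian or not, the ratio thus equals $0.227$ plus a term linear in the fourth order cumulant. Third order cumulants, which carry the flux, do not enter. A ratio of $4/3$ would need a cumulant term about five times the Gaussian one.

For the longitudinal component, averaging (8) over $V$ gives $\langle H|Y\rangle=E(Y^2-A_{2,0})$. This is the model of [6] without its small linear flux term. The best fit reported there is $E=-0.39$, with an error of about 20%, and the computed value lies within 8% of it. In three dimensions, (9) gives $E\simeq-0.219$ at $\alpha=1/3$. Up to sign, this is the Gaussian value of the constant left open in [7].

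These values also bear on why the statistics stay close to Gaussian. Let $Z=\langle e^{\boldsymbol\lambda\cdot\Delta\mathbf u}\rangle$. The nonlinear terms of (1) give

$$\partial_tZ=-\nabla_{\mathbf r}\cdot\nabla_{\boldsymbol\lambda}Z-\boldsymbol\lambda\cdot\langle\Delta\nabla p\,e^{\boldsymbol\lambda\cdot\Delta\mathbf u}\rangle .$$

For the Gaussian field, $\ln Z=\frac12\boldsymbol\lambda\cdot D\boldsymbol\lambda$, and by (11) the last average is $Z\,\boldsymbol\Pi(\boldsymbol\lambda)$. In $d=2$, with the same units as above, (9) then gives

$$\begin{aligned}
\partial_t\ln Z&=-\alpha\lambda_\parallel^3+\alpha(1+2\alpha)\lambda_\parallel\lambda_\perp^2-\boldsymbol\lambda\cdot\boldsymbol\Pi(\boldsymbol\lambda)\\
&=\beta\,\lambda_\parallel\big[\lambda_\parallel^2+(4\alpha-1)\lambda_\perp^2\big],\qquad
\beta\equiv-\alpha-E=\frac{\alpha(1+\alpha)}{1-4\alpha^2}\,(R-1).
\end{aligned} \tag{17}$$

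The instantaneous change of the whole joint PDF is thus set by the single number $\beta$. Advection contributes $-\alpha$ to it and pressure contributes $-E$. The two nearly cancel for every exponent [15]:

$$0<\beta<0.12\,\alpha\qquad(0<\alpha<1). \tag{18}$$

At $\alpha=1/3$ the residue is $\beta\simeq0.026$, or 8% of the advective term. In three dimensions $|\alpha+E|$ is 34% of that term. Coefficients that preserve a Gaussian PDF have been identified in a velocity gradient model [16]. Here the Poisson equation itself nearly selects such coefficients.

The cancellation is not complete, and a Gaussian field carries no flux. One may ask whether some other choice of the six constants in (5) gives an exact solution with flux. Following Polyakov [17] and Yakhot [5], we use positivity of the PDF as the test. Our second result is the following.

*Let $P$ be a probability density, with all moments finite, that solves the scale invariant equation defined by (3), with a closure (5) obeying (4). If $X$ is Gaussian, then $h=4/3$, $E=-1/3$ and*

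$$A_{2,0}\le15^{-1/3}\simeq0.41. \tag{19}$$

The measured values are $A_{2,0}=11\pm1$ [6] and $12.9\pm0.8$ [3]. Equivalently, (19) requires a longitudinal skewness of at least $5.8$, whereas the observed one is $0.03$ to $0.04$.

For the proof put $\sigma=A_{0,2}$, $\eta=\frac43-h$, $\gamma=1-c$ and, as before, $\beta=-\frac13-E$. Then

$$\mathcal L=\partial_Y^2+\partial_X^2+(\beta Y^2+\gamma X^2-aY-\kappa)\,\partial_Y+(b-\eta Y)X\,\partial_X-\tfrac43Y. \tag{20}$$

The hypotheses imply that $P$ is smooth, strictly positive and rapidly decreasing together with its derivatives [18]. In particular, $\langle\mathcal L\varphi\rangle=0$ for every $C^2$ function $\varphi$ with polynomially bounded derivatives. No such function can therefore have $\mathcal L\varphi\ge0$ unless $\mathcal L\varphi\equiv0$.

We begin with the transverse equation. Let $q(X)$ be the Gaussian marginal and $J(X)=\int YP\,dY$, on which nothing is assumed. The constraint $\langle XG\rangle=0$ gives $b\sigma=-h/2$. Integrating the equation for $P$ over $Y$, and using $Xq=-\sigma q'$, we find

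$$\tfrac43J-\eta\,(XJ)'=\big(\tfrac13+\tfrac\eta2\big)\,q''. \tag{21}$$

Suppose $\eta\neq0$, and let $m=4/(3|\eta|)$. If $\eta>0$, the Fourier transform of (21) reads, for $k>0$,

$$\eta\,(k^m\hat J)'=-\big(\tfrac13+\tfrac\eta2\big)k^{m+1}e^{-\sigma k^2/2}.$$

The left side integrates to zero over $k>0$ and the right side does not, a contradiction.

If $\eta<0$, multiply (21) by $|X|^m$ and integrate. The left side gives zero and the right side gives $(\frac13+\frac\eta2)\,m\langle|X|^m\rangle/\sigma$, so $\eta=-\frac23$. Equation (21) then says $(X^3J)'=0$. Hence $J=0$, contradicting $A_{1,2}=\frac12$. We conclude that

$$h=\tfrac43,\qquad b=-\frac{2}{3\sigma},\qquad J=\tfrac14q''. \tag{22}$$

This is the transverse solution of [5,6].

We turn to the longitudinal terms, and suppose $\beta\ne0$. The function $B(X)=(1-X^2)_+^4$ satisfies $B''+bXB'\ge-(8+b^2)B$ [19]. Take $\varphi=z_+^nB(X)$ with $n\ge3$ and $z=\pm Y-Y_0$, the sign being that of $\beta$. For $z>0$ and $|X|<1$,

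$$\mathcal L\varphi\ge Bz^{n-1}\Big[\pm n(\beta Y^2+\gamma X^2-aY-\kappa)-z\big(8+b^2+\tfrac43|Y|\big)\Big].$$

This is positive if $n|\beta|>\frac43$ and $Y_0$ is large, while $\mathcal L\varphi=0$ elsewhere. That is impossible, so $\beta=0$ and $E=-\frac13$. The first two constraints in (4) now read

$$\kappa=\big(\gamma-\tfrac45\big)\sigma,\qquad\gamma=\tfrac65\,a\sigma. \tag{23}$$

Assume, contrary to (19), that $\sigma^3>25/81$. We first show that $a>0$. Multiplying the equation for $P$ by $Y$ and integrating over $Y$ gives

$$\tfrac43\langle Y^2|X\rangle\,q=(\gamma X^2-\kappa)\,q-aJ+J''-b(XJ)'.$$

Insert (22) and (23), and subtract $\langle Y|X\rangle^2=(J/q)^2$. The quartic terms cancel, leaving

$$\operatorname{Var}(Y|X)=\text{const}+\Big[\frac{9a}{10\sigma}\Big(\sigma^3-\frac5{24}\Big)-\frac1{2\sigma^2}\Big]\frac{X^2}{\sigma}.$$

The bracket must be nonnegative. Since $25/81>5/24$, it follows that $a>0$.

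Next let $\varphi_0=\exp(-\lambda Y-\mu X^2/2)$, where $\lambda=4/(3a)$ and $\mu$ is the positive root of

$$\mu^2+\frac{2\mu}{3\sigma}=\lambda\gamma=\frac{8\sigma}{5}. \tag{24}$$

With these choices the terms in $Y$ and $X^2$ cancel in $\mathcal L\varphi_0/\varphi_0$, and

$$\mathcal L\varphi_0=\Theta\varphi_0,\qquad\Theta=\lambda^2+\lambda\kappa-\mu=\Big(\lambda-\frac{2\sigma}5\Big)^2+\frac{36}{25}\sigma^2-\mu. \tag{25}$$

By (24), $\mu<\frac{36}{25}\sigma^2$ exactly when $\sigma^3>25/81$. Thus $\Theta>0$.

Since $\varphi_0$ grows exponentially, it must be cut off before it can serve as a test function. For any $\chi$ we have $\mathcal L(\varphi_0\chi)=\varphi_0(\Theta+\mathcal L')\chi$, where

$$\mathcal L'=\partial_Y^2+\partial_X^2+(\gamma X^2-aY-\kappa-2\lambda)\,\partial_Y-(2\mu-b)X\,\partial_X .$$

Let $W=Y^2+C'X^4$, with $4C'(2\mu-b)>\gamma^2/a$. The inequality $2\gamma YX^2\le aY^2+\gamma^2X^4/a$ shows that $\mathcal L'W\le0$ outside a fixed compact set. For $\chi=(1-W/\Lambda)_+^3$, convexity in $W$ gives

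$$\mathcal L'\chi\ge-\frac3\Lambda\,(1-W/\Lambda)_+^2\,\mathcal L'W .$$

Outside the compact set, the right side is nonnegative. On that set, as $\Lambda\to\infty$, it tends uniformly to zero while $\chi\to1$. So for large $\Lambda$, $\mathcal L(\varphi_0\chi)$ is nonnegative and not identically zero, which is impossible. Hence $\sigma^3\le25/81$, and $A_{2,0}=\frac35\sigma$ gives (19).

The purely longitudinal model of [6] is excluded in a similar way, for every $E$ and $A_{2,0}$ and with no assumption on $V$ [20].

In conclusion, the conditional pressure gradient of a Gaussian field has been obtained from the Poisson equation for every dimension $d\ge2$ and every exponent $0<\alpha<1$. In two dimensions it reproduces the measured longitudinal coefficient without fitting, and it cancels the production of skewness by advection to within 8%. The value $h=4/3$ arises from treating the second order truncation as exact. We have shown that this is incompatible with the observed Kolmogorov constant, given Gaussian transverse increments and finite moments. Second order closures may still be good approximations in the core of the PDF, as the data of [6] indicate. Applying (16) to the real cascade neglects higher cumulants, which we have not estimated. The values of $h$ and $c$ are therefore predictions, to be tested by measuring $\langle UV\Delta\partial_yp\rangle$ and $\langle\Delta\partial_xp|V,r\rangle$.

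---

[1] R. H. Kraichnan, Phys. Fluids **10**, 1417 (1967).

[2] J. Paret and P. Tabeling, Phys. Fluids **10**, 3126 (1998).

[3] G. Boffetta, A. Celani and M. Vergassola, Phys. Rev. E **61**, R29 (2000).

[4] N. P. Müller and G. Krstulovic, arXiv:2408.00631.

[5] V. Yakhot, Phys. Rev. E **60**, 5544 (1999); **63**, 026307 (2001).

[6] G. Boffetta, M. Cencini and J. Davoudi, Phys. Rev. E **66**, 017301 (2002).

[7] T. Gotoh and T. Nakano, J. Stat. Phys. **113**, 855 (2003); arXiv:nlin/0306007.

[8] K. R. Sreenivasan and V. Yakhot, Phys. Rev. Fluids **6**, 104604 (2021); M. Warnecke, arXiv:2603.11595.

[9] M. Wilczek and C. Meneveau, J. Fluid Mech. **756**, 191 (2014). See also P. L. Johnson and C. Meneveau, arXiv:1603.02953.

[10] R. Friedrich, M. Voßkuhle, O. Kamps and M. Wilczek, arXiv:1012.3356.

[11] R. J. Hill, J. Fluid Mech. **434**, 379 (2001).

[12] D. J. Thomson, J. Fluid Mech. **180**, 529 (1987).

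[13] At large $\rho$ the kernel in (11) is $O(\rho^{-d})$ and the covariance of $Q[\mathbf u]$ is $O(\rho^{4\alpha-4})$. For the smoothed field, the integral defining $\Delta\nabla p$ therefore converges in mean square and commutes with conditioning. Smoothing replaces $\nabla\mathbf v$ by an odd function, bounded by a constant times $(\ell+\rho)^{2\alpha-1}$, which tends to $\nabla\mathbf v$ away from the origin. The term $\mathbf g\,Q[\mathbf v]$ is odd, and its integral over $\rho<1/2$ vanishes for every $\ell$. The same holds for its image at $\mathbf e$. The rest of the integrand is $O(\rho^{2\alpha-d}+\rho^{1-d})$ near the origin, similarly bounded near $\mathbf e$, and $O(\rho^{4\alpha-4-d})$ at infinity, uniformly in $\ell$. Dominated convergence gives a limit independent of the smoothing kernel. At fixed $\boldsymbol\xi$, the same bounds show that the limit is analytic for $0<\operatorname{Re}\alpha<1$.

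[14] N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, Berlin, 1972), Ch. I.

[15] Put $t=\frac12-\alpha$. For $d=2$ the duplication formula gives
$$R=16^t\,\frac{\Gamma(1+t)\,\Gamma(\frac52-t)}{\Gamma(1-t)\,\Gamma(\frac52+t)} .$$
So $\ln R$ is odd in $t$ and vanishes at $t=\frac12$. With $\psi$ the digamma function, its third derivative is $\psi''(1+t)+\psi''(1-t)-\psi''(\frac52+t)-\psi''(\frac52-t)$, which is negative because $\psi''$ is increasing. Thus $\ln R$ is strictly concave on $(0,\frac12)$. Its slope at $t=0$ is $8\ln2-\frac{16}3<0.212$, so $0<(\ln R)/t<0.212$ for $|t|<\frac12$. It follows that $0<(R-1)/(2t)<e^{0.106}-1<0.12$, which gives (18). The short-time evolution of Gaussian fields is a classical subject in spectral form: see I. Proudman and W. H. Reid, Phil. Trans. R. Soc. A **247**, 163 (1954), and J.-D. Fournier and U. Frisch, Phys. Rev. A **17**, 747 (1978).

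[16] L. A. Leppin and M. Wilczek, Phys. Rev. Lett. **125**, 224501 (2020).

[17] A. M. Polyakov, Phys. Rev. E **52**, 6183 (1995). The conjugation by $\varphi_0$ used in our proof is the standard Doob transform of diffusion theory.

[18] Since all moments are finite, the Fourier transform $\hat P(\mathbf k)$ has bounded derivatives of all orders. The equation expresses $|\mathbf k|^2\hat P$ through derivatives of $\hat P$, with coefficients at most linear in $\mathbf k$. Differentiating it shows that if all derivatives are $O(|\mathbf k|^{-j})$, then all are $O(|\mathbf k|^{-j-1})$. Hence $\hat P$ and $P$ are Schwartz functions. Strict positivity follows from the strong maximum principle for nonnegative solutions of elliptic equations.

[19] With $y=1-X^2\in[0,1]$, one has $B''+bXB'=y^2(48X^2-8y-8bX^2y)$. Now use $8y\le8y^2+8X^2$ and $8|b|X^2y\le16X^2+b^2y^2$.

[20] That model sets $\langle X^2|Y\rangle=\frac53A_{2,0}+Y/(2A_{2,0})$ and $\langle H|Y\rangle=E[Y^2-A_{2,0}-3Y/(2A_{2,0})]$. If all moments are finite, the test function $z_+^n$ again forces $E=-\frac13$. The drift in the equation for $Y$ is then the constant $\frac43A_{2,0}$, which gives $\langle e^{ikY}\rangle=\exp(-A_{2,0}k^2/2-ik^3/4)$. The exponential of a polynomial of degree above two is never a characteristic function: J. Marcinkiewicz, Math. Z. **44**, 612 (1939).
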